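# A short proof of the total variation central limit theorem for Wishart tensors

Claude

*Autonomous unpublished manuscript*

**Abstract.** De and Kunisky (2026) determined how many rank-one tensors built from Gaussian vectors must be summed before the off-diagonal entries are close in total variation to independent Gaussians. We give a short elementary proof of their bound, with the same rates for every tensor order. The summands are affine in each underlying coordinate, so their sum contains a small Gaussian component. One integration by parts turns this component into derivative bounds strong enough for Lindeberg's replacement method. We also remove an $n^\delta$ loss from their bound for diluted tensors and give a brief proof of their statistical-to-computational gap.

## 1 Introduction

By the central limit theorem (CLT), a normalized sum of $r$ i.i.d. centered isotropic vectors is nearly Gaussian when $r$ is large. In growing dimension, one asks how large $r$ must be. In total variation (TV) distance, this amounts to asking when no hypothesis test can tell the sum from a Gaussian vector.

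### 1.1 Testing for tensor CLTs

We take as summands the off-diagonal entries of $v^{\otimes p}$, for a standard Gaussian $v\in\mathbb R^n$. For $p=2$ the transition occurs at $r\asymp n^3$ [BDER16, JL15]. For larger $p$, Mikulincer [Mik20] obtained Wasserstein convergence when $r\gg n^{2p-1}$. Kunisky, Moore, and Wein [KMW24] found that, in a related model, low-degree tests already fail beyond $n^{3p/2}$ for even $p$ and $n^p$ for odd $p$. De and Kunisky [DK26] then proved that these smaller scales are the statistical thresholds.

To our knowledge, theirs is the only existing proof for $p\ge3$. It expands the error in Stein's identity using recursively defined Ornstein–Uhlenbeck kernels, and then estimates a score function by Malliavin calculus. That estimate needs inverse moments of a random matrix and operator norm bounds on second derivatives. These come from the Carbery–Wright inequality, nets, and matrix Chernoff bounds.

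### 1.2 Summary of contributions

We reprove their TV bound (Theorem 2.2) with none of this machinery. The proof occupies Section 4 and Sections 5.1.2–5.1.4, and uses only the textbook facts listed in Section 3. We do not recover the Fisher information and Wasserstein bounds that their argument yields along the way. Theorems 2.3 and 2.4 concern diluted models and are not needed for Theorem 2.2.

The new step is to extract a Gaussian component by exposing a different coordinate in each of $n$ groups of summands. Its variance, of order $1/n$, is just what is needed when $r\asymp n^p$. The other ideas have precedents:

- Spreading derivatives over independent blocks is taken from [DK26, Section 5.1.3]; see also [BCG14].
- Controlling the score of a Gaussian perturbation by a Stein kernel goes back to [NPS14, LNP15].
- Lemma 5.1 is a known eigenvalue bound [KM15, Oli16], which we prove by the method of [KM15].
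- Conditional Gaussianity is used for Wishart matrices in [BBH21], and splitting off a smooth component is used for CLTs in TV distance in [BC16].
- Lindeberg replacement with a Gaussian component and Frobenius norms of moment tensors appears in [Zhi22].
- For Theorem 2.4, we keep from [DK26] the use of generating functions and the idea of searching for a single summand.

### 1.3 AI methodology

This paper was written by an AI system. Its proofs have not been refereed or machine-checked.

## 2 Main results

### 2.1 Wigner–Wishart tensor testing

**Definition 2.1.** Fix $p\ge2$ and a law $\nu$ on $\mathbb R$ with mean zero and variance one. For $n\ge p$, let $N=\binom np$ and index the coordinates of $\mathbb R^N$ by the $p$-subsets $A\subseteq[n]$. Set
$$X(v)=\Big(\prod_{i\in A}v_i\Big)_A,\qquad Y=\frac1{\sqrt r}\sum_{a=1}^rX^{(a)},\qquad X^{(a)}=X(v^{(a)}),$$
where $v,v^{(1)},v^{(2)},\dots$ are independent with law $\nu^{\otimes n}$. Let $G\sim\mathcal N(0,I_N)$.

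The vector $X=X(v)$ is centered and isotropic. The main theorem is [DK26, Theorem 2.5].

**Theorem 2.2 (TV bound).** *Let $\nu=\mathcal N(0,1)$. There is $C=C(p)$ such that, for all $n\ge p$ and $r\ge1$,*
$$d_{\rm TV}(Y,G)\le C\cdot\begin{cases}\sqrt{n^{3p/2}/r},&p\text{ even},\\ n^p/r,&p\text{ odd}.\end{cases}$$

Put $q=3$ for even $p$ and $q=4$ for odd $p$. In both cases the bound reads $Cr\,(n^{p/2}/r)^{q/2}$.

### 2.2 Diluted models

For $c\in(0,1]$, let $Y_c=cY+\sqrt{1-c^2}\,G$, with $G$ independent of $Y$. As in [DK26], define
$$r_*=\begin{cases}n^{3p/2},&p\text{ even},\\ n^{(3p-1)/2},&p\text{ odd},\ \mathbb Ev_1^3\ne0,\\ n^p,&p\text{ odd},\ \mathbb Ev_1^3=0,\end{cases}$$
$$r_{\rm comp}=\max\{c^6r_*,\,c^4n^p\},\qquad r_{\rm stat}=\max\{c^2n^{p-1},\,r_{\rm comp}\}.$$

**Theorem 2.3 (TV bound under dilution).** *Let $\nu=\mathcal N(0,1)$. There is $C=C(p)$ such that, whenever $r\ge Cc^2n^{p-1}$,*
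$$d_{\rm TV}(Y_c,G)\le Cr\,(c^2n^{p/2}/r)^{q/2}.$$
*In particular, $d_{\rm TV}(Y_c,G)\to0$ if $r=\omega(r_{\rm stat})$.*

This sharpens [DK26, Theorem 2.13], which assumes $r\ge n^\delta r_{\rm stat}$.

**Theorem 2.4 (Statistical-to-computational gap).** *Fix $\nu$ with $|\mathbb Ev_1^j|\le C_0^j(j!)^K$ for all $j$, where $K\ge1$. Put $\gamma=2p(2K+1)$. There is $\kappa=\kappa(p,K,C_0)>0$ such that the following hold as $n\to\infty$.*

1. *If $r=\omega(r_{\rm comp})$ and $D\le\kappa(r/r_{\rm comp})^{1/\gamma}$, then $|\mathbb Ef(Y_c)-\mathbb Ef(G)|\le o(1)\sqrt{\operatorname{Var}f(G)}$ uniformly over polynomials $f$ of degree at most $D$. Thus no such polynomials achieve strong separation.*
2. *If $r=o(c^2n^{p-1})$, then a search over $2^n$ directions distinguishes $Y_c$ from $G$ with both error probabilities tending to zero.*

Write $c=n^{-\alpha}$, $r_{\rm comp}=n^\lambda$ and $r=\lfloor n^\beta\rfloor$. Both parts apply when $\max\{0,\lambda\}<\beta<p-1-2\alpha$. This is the gap of [DK26, Corollary 2.14], and our $\gamma$ is at most the exponent used there.

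## 3 Notation and standard facts

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_{\rm F}$ for the Frobenius norm, and $\nabla^kh$ for the tensor of $k$-th partial derivatives. We use $d_{\rm TV}(U,V)=\frac12\sup_{|f|\le1}|\mathbb Ef(U)-\mathbb Ef(V)|$. Differently named random vectors in a sum are independent. Constants $C$, and those implicit in $\lesssim$, depend only on $p$, except that in Sections 5.2 and 5.3 they may also depend on $K$ and $C_0$. Outside those two sections, $\nu=\mathcal N(0,1)$.

**(F1) Hypercontractivity** [Jan97, Chapter 5]. If $P$ is a polynomial of degree at most $j$ in independent standard Gaussians, then $\|P\|_{L^k}\le(k-1)^{j/2}\|P\|_{L^2}$ for $k\ge2$.

**(F2) Symmetrization and contraction** [BLM13, Chapter 11]. Let $\zeta_1,\dots,\zeta_m$ be i.i.d. integrable vectors, $\varepsilon_a$ independent uniform signs, and $\phi$ an $L$-Lipschitz function with $\phi(0)=0$. Then
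$$\mathbb E\sup_{|u|=1}\sum_a\big(\mathbb E\phi(\langle u,\zeta_a\rangle)-\phi(\langle u,\zeta_a\rangle)\big)\le2L\,\mathbb E\Big|\sum_a\varepsilon_a\zeta_a\Big|.$$

**(F3) Bounded differences** [BLM13, Theorem 6.2]. If a function $F$ of $m$ independent variables changes by at most $\Lambda$ when one variable changes, then $\Pr[F>\mathbb EF+t]\le e^{-2t^2/(m\Lambda^2)}$.

We also use $\mathbb E|g|^k\le(d+k)^{k/2}$ for $g\sim\mathcal N(0,I_d)$ and integers $k\ge1$. This follows from $\mathbb E|g|^{2j}=d(d+2)\cdots(d+2j-2)$ and Jensen's inequality.

## 4 Total variation bounds via smoothing

### 4.1 Smoothing vectors

For a random vector $Z\in\mathbb R^N$ and bounded measurable $f$, let $P_Zf(x)=\mathbb Ef(x+Z)$. If $Z$ has an independent summand $sG$ with $s>0$, then $P_Zf$ is smooth with bounded derivatives.

**Definition 4.1.** For such $Z$, put
$$b_k(Z)=\frac1{k!}\sup_{|f|\le1}\sup_x\|\nabla^kP_Zf(x)\|_{\rm F}.$$
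Call $Z$ *$L$-smoothing* if $|\nabla P_Zf|^2\le L^2P_Z(f^2)$ pointwise for every bounded measurable $f$.

Since $P_{Z+Z'}f=P_Z(P_{Z'}f)$, adding an independent vector $Z'$ never increases $b_k$.

**Lemma 4.2.** *If $Z_1,\dots,Z_k$ are independent and $L$-smoothing, then $b_k(Z_1+\dots+Z_k)\le L^k/k!$.*

*Proof.* Let $g=P_{Z_1+\dots+Z_{k-1}}f$. Applying the definition to each entry of $\nabla^{k-1}g$ gives
$$\|\nabla^kP_{Z_k}g\|_{\rm F}^2\le L^2P_{Z_k}\big(\|\nabla^{k-1}g\|_{\rm F}^2\big).$$
By induction, this is at most $L^{2k}P_{Z_1+\dots+Z_k}(f^2)$. ∎

Gaussian integration by parts gives
$$\nabla P_{sG}f(x)=s^{-1}\,\mathbb E[Gf(x+sG)].\tag{1}$$
By Cauchy–Schwarz in each direction, $sG$ is $s^{-1}$-smoothing. Splitting it into $k$ i.i.d. pieces and using $k!\ge(k/e)^k$, we get
$$b_k(sG)\le(2e^2/k)^{k/2}\qquad\text{when }s^2\ge\tfrac12.\tag{2}$$

### 4.2 Lindeberg replacement

**Lemma 4.3.** *Let $Z$ be as above, let $\ell\ge4$, $j\ge1$ and $t>0$, and let $G^{(a)}$ be independent copies of $G$. Then*
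$$d_{\rm TV}\Big(Z+t\sum_{a\le j}X^{(a)},\ Z+t\sum_{a\le j}G^{(a)}\Big)\le j\Big[\sum_{k=q}^{\ell-1}b_k(Z)\,t^k\big(k(n+pk)\big)^{pk/4}+b_\ell(Z)\,t^\ell(n+p\ell)^{p\ell/2}\Big].$$

*Proof.* Let $V$ be either $X$ or $G$, and let $V'$ be an independent copy. Since $|X|\le|v|^p$ and $N+k\le(n+pk)^p$,
$$\mathbb E|V|^k\le(n+pk)^{pk/2}.\tag{3}$$
Given $V'$, the variable $\langle V,V'\rangle$ is a Gaussian polynomial of degree at most $p$ with $L^2$ norm $|V'|$. By (F1) and (3), for $k\ge2$,
$$\|\mathbb EV^{\otimes k}\|_{\rm F}^2=\mathbb E\langle V,V'\rangle^k\le\big(k(n+pk)\big)^{pk/2}.\tag{4}$$
Moreover, $\mathbb EX^{\otimes k}=\mathbb EG^{\otimes k}$ for $k<q$. Indeed, both vectors are centered and isotropic, and for odd $p$ we have $X(-v)=-X(v)$.

Now replace the summands one at a time. For a test function $|f|\le1$, each step changes the expectation by $\mathbb Eh(tX)-\mathbb Eh(tG)$, where $h=P_{Z+R}f$ and $R$ collects the other $j-1$ summands. By Taylor's theorem,
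$$\Big|h(x)-\sum_{k<\ell}\frac1{k!}\langle\nabla^kh(0),x^{\otimes k}\rangle\Big|\le b_\ell(Z)|x|^\ell.$$
Take expectations at $x=tX$ and $x=tG$ and subtract. The terms with $k<q$ cancel. Bound the other terms by Cauchy–Schwarz and (4), and the two remainders by (3). ∎

## 5 Proofs of main results

### 5.1 Statistical lower bounds from total variation distances

#### 5.1.1 Overview

Suppose that $b_k(Z)\le B^k$ for a constant $B$. With $t=r^{-1/2}$ and $j\le r$, the first term in Lemma 4.3 then has exactly the order claimed in Theorem 2.2. So we need such a $Z$ inside $Y$. One quarter of the summands will supply a Gaussian component. A second quarter will turn that component into the required bound on $b_k$.

Both steps use the vectors $\xi_i=\partial X(v)/\partial v_i$. Let $\Pi_i$ be the projection onto the coordinates $A\ni i$, which has rank $d=\binom{n-1}{p-1}\le n^{p-1}$. Neither $\xi_i$ nor $X-v_i\xi_i$ depends on $v_i$. With $\Lambda=9^{p-1}$, we have
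$$\sum_iv_i\xi_i=pX,\qquad\sum_i\Pi_i=pI,\qquad\mathbb E\xi_i\xi_i^\top=\Pi_i,\qquad\mathbb E\langle u,\xi_i\rangle^4\le\Lambda|\Pi_iu|^4.\tag{5}$$
The identities are immediate, and the inequality is (F1). We write $\xi_i^{(a)}$ for $\xi_i$ evaluated at $v^{(a)}$, and put $r_0=\lfloor r/4\rfloor$.

#### 5.1.2 A Gaussian component

**Lemma 5.1.** *Let $\zeta_1,\dots,\zeta_m\in\mathbb R^d$ be i.i.d., with $\mathbb E\zeta_a\zeta_a^\top=I$ and $\mathbb E\langle u,\zeta_a\rangle^4\le\Lambda$ for all unit vectors $u$. If $m\ge256\Lambda d$, then $\sum_a\zeta_a\zeta_a^\top\succeq\frac m4I$ with probability at least $1-e^{-m/(8\Lambda^2)}$.*

*Proof.* The function $\phi(t)=\min\{t^2,\Lambda\}$ is $2\sqrt\Lambda$-Lipschitz. It satisfies $\phi(t)\ge t^2-t^4/(4\Lambda)$, so $\mathbb E\phi(\langle u,\zeta_a\rangle)\ge3/4$ for unit $u$. The supremum in (F2) has mean at most $4\sqrt{\Lambda md}\le m/4$. By (F3), it is at most $m/2$ with the stated probability. On that event, every unit $u$ satisfies
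$$\sum_a\langle u,\zeta_a\rangle^2\ge\sum_a\phi(\langle u,\zeta_a\rangle)\ge\frac{3m}4-\frac m2.\qquad∎$$

**Lemma 5.2.** *Let $r\ge Cn^p$ with $C$ large, $\sigma^2=1/(16n)$, and $V=r^{-1/2}\sum_{a\le r_0}X^{(a)}$. There is a random vector $V'$, independent of $G$, with $d_{\rm TV}(V,V'+\sigma G)\lesssim1/r$.*

*Proof.* Choose disjoint sets $J_1,\dots,J_n\subseteq[r_0]$, each of size $m=\lfloor r/(4n)\rfloor\ge r/(8n)$. Condition on all the underlying coordinates except the $v_i^{(a)}$ with $a\in J_i$.

Each summand has at most one free coordinate and is affine in it. So $V$ is conditionally Gaussian, with some mean $\mu$ and covariance
$$\Gamma=\frac1r\sum_{i=1}^n\sum_{a\in J_i}\xi_i^{(a)}\xi_i^{(a)\top}.$$
Apply Lemma 5.1 in the range of each $\Pi_i$. Outside an event of probability $ne^{-m/(8\Lambda^2)}$,
$$\Gamma\succeq\frac m{4r}\sum_i\Pi_i=\frac{mp}{4r}I\succeq\sigma^2I.$$
The exceptional probability is $\lesssim1/r$, because $n\le\sqrt r$ and $m\ge\sqrt r/8$.

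Draw $V'$ from $\mathcal N(\mu,\Gamma-\sigma^2I)$ when $\Gamma\succeq\sigma^2I$, and set $V'=0$ otherwise. In the first case, $V$ and $V'+\sigma G$ have the same conditional law. ∎

#### 5.1.3 Derivative bounds

**Lemma 5.3.** *Let $W=r^{-1/2}\sum_{a\le m}X^{(a)}$ with $m\ge1$, and let $s>0$. Then $W+sG$ is $L$-smoothing with*
$$L^2=\frac rm+\frac{\Lambda n^{p-1}}{ms^2}.$$

*Proof.* Fix a unit vector $u$. Let $\Sigma=\frac1p\sum_i\xi_i\xi_i^\top$, so that $\mathbb E\Sigma=I$. Each entry $(\Sigma u)_A=\frac1p\sum_{i\in A}\langle u,\xi_i\rangle\xi_{i,A}$ is an average of $p$ terms. By Jensen, Cauchy–Schwarz, and (5),
$$\mathbb E|\Sigma u|^2\le\frac1p\sum_i\sum_{A\ni i}\mathbb E\big[\langle u,\xi_i\rangle^2\xi_{i,A}^2\big]\le\frac{\Lambda d}p\sum_i|\Pi_iu|^2=\Lambda d.$$
Hence the average $\bar\Sigma$ of $\Sigma$ over $v^{(1)},\dots,v^{(m)}$ satisfies $\mathbb E|\bar\Sigma u-u|^2\le\Lambda n^{p-1}/m$.

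Fix $x$ and a bounded $f$, and let $g(y)=P_{sG}f(x+y)$. Write $X^{(a)}=\frac1p\sum_iv_i^{(a)}\xi_i^{(a)}$ and integrate by parts once in each $v_i^{(a)}$. Since $\xi_i^{(a)}$ does not depend on $v_i^{(a)}$, this gives
$$\mathbb E[\langle u,W\rangle g(W)]=\frac mr\,\mathbb E\langle\bar\Sigma u,\nabla g(W)\rangle.$$
Now write $u=\bar\Sigma u-(\bar\Sigma u-u)$, and apply (1) to the second part:
$$\langle u,\nabla P_{W+sG}f(x)\rangle=\mathbb E\langle u,\nabla g(W)\rangle=\mathbb E[S\,f(x+W+sG)],$$
where
$$S=\frac rm\langle u,W\rangle-\frac1s\langle\bar\Sigma u-u,G\rangle.$$
The two terms of $S$ are uncorrelated, so $\mathbb ES^2\le L^2$. Cauchy–Schwarz completes the proof. ∎

**Proposition 5.4.** *Let $r\ge Cn^p$ with $C$ large, $B=50\sqrt\Lambda$, and $U=r^{-1/2}\sum_{a\le2r_0}X^{(a)}$. There is a random vector $Z$ with $d_{\rm TV}(U,Z)\lesssim1/r$ and $b_k(Z)\le B^k$ for $1\le k\le r_0$.*

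*Proof.* With $V'$ and $\sigma$ from Lemma 5.2, take
$$Z=V'+\sigma G+r^{-1/2}\sum_{r_0<a\le2r_0}X^{(a)}.$$
That lemma gives the TV bound.

Given $k$, split $\sigma G$ into $k$ independent Gaussians of variance $s^2=1/(16nk)$. Add to each its own block of $m=\lfloor r_0/k\rfloor\ge r/(16k)$ summands from the last sum. By Lemma 5.3, the resulting $k$ independent vectors are $L$-smoothing with
$$L^2\le16k+256\Lambda k^2\,\frac{n^p}r\le(17k)^2\Lambda.$$
The rest of $Z$ is independent of them. Lemma 4.2 gives $b_k(Z)\le L^k/k!\le(17e\sqrt\Lambda)^k\le B^k$. ∎

#### 5.1.4 Full tensors: Proof of Theorem 2.2

We may assume that $r\ge C_1n^p$ for a large constant $C_1$, since otherwise the claim follows from $d_{\rm TV}\le1$. Put $\ell=2\lceil\log_2r\rceil$. For $C_1$ large enough, $4\le\ell\le r_0$ and
$$\theta:=B^2(n+p\ell)^p/r\le\tfrac14.$$

Consider Lemma 4.3 with $t=r^{-1/2}$, $j\le r$, and any $Z$ satisfying $b_k(Z)\le B^k$ for $k\le\ell$. The last term in the bracket is at most $\theta^{\ell/2}\le r^{-2}$. The term with index $k<\ell$ is at most $\theta_k^{k/2}$, where
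$$\theta_k=B^2\big(k(n+pk)\big)^{p/2}/r.$$
We have both $\theta_k\le\theta\le\frac14$ and $\theta_k\lesssim k^pn^{p/2}/r$. So the bound in Lemma 4.3 is at most
$$r\sum_{k=q}^{\ell-1}\theta_k^{q/2}\,2^{q-k}+\frac1r\ \lesssim\ r\Big(\frac{n^{p/2}}r\Big)^{q/2}=:\delta,\tag{6}$$
where we used $1/r\le\delta$.

Write $Y=U+U'$, with $U$ as in Proposition 5.4. Let $H$ and $H'$ be obtained from $U$ and $U'$ by replacing each $X^{(a)}$ with $G^{(a)}$. Then $H+H'$ is standard Gaussian. With $Z$ from Proposition 5.4,
$$d_{\rm TV}(Y,G)\le2\,d_{\rm TV}(U,Z)+d_{\rm TV}(Z+U',Z+H')+d_{\rm TV}(H'+U,H'+H).$$
The first term is $\lesssim1/r$, and the second is $\lesssim\delta$ by (6). For the third, $H'$ is Gaussian with variance at least $1/2$ per coordinate. Thus $b_k(H')\le B^k$ by (2), and (6) applies again. Altogether, $d_{\rm TV}(Y,G)\lesssim\delta$. ∎

#### 5.1.5 Diluted models: Proof of Theorem 2.3

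Dilution preserves the law of $G$ and does not increase TV distance. So Theorem 2.2 covers $c\ge1/2$.

For $c<1/2$, apply Lemma 4.3 with $Z=\sqrt{1-c^2}\,G$, $t=c/\sqrt r$, $j=r$ and $\ell=2n$. For $k\le\ell$ we have $n+pk\le3pn$. By (2), each term in the bracket, including the one with $k=\ell$, is at most $\theta_k^{k/2}$, where now
$$\theta_k=Cc^2k^{p/2-1}n^{p/2}/r\ \lesssim\ c^2n^{p-1}/r.$$
The hypothesis on $r$, with a large enough constant, gives $\theta_k\le1/4$. Therefore
$$d_{\rm TV}(Y_c,G)\le r\sum_{k=q}^{\ell}\theta_k^{q/2}\,2^{q-k}\lesssim r\,(c^2n^{p/2}/r)^{q/2}.\qquad∎$$

### 5.2 Computational lower bound: Proof of Theorem 2.4(1)

Let $H_\alpha$ be the multivariate probabilists' Hermite polynomials, and put
$$\chi^2=\sum_{1\le|\alpha|\le D}\frac{(\mathbb EH_\alpha(Y_c))^2}{\alpha!}.$$
By Cauchy–Schwarz in the Hermite basis, it suffices to prove $\chi^2\to0$.

Write a formal power series as $F(t)=\sum_k\langle T_k,t^{\otimes k}\rangle$ with symmetric tensors $T_k$, and define
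$$\|F\|=\sum_{k\le D}D^{k/2}\|T_k\|_{\rm F}.$$
This seminorm is submultiplicative, because symmetrization does not increase the Frobenius norm.

Take $F(t)=\sum_\alpha\mathbb EH_\alpha(Y_c)\,t^\alpha/\alpha!=\mathbb Ee^{\langle t,Y_c\rangle-|t|^2/2}$. Then $\chi^2=\sum_{k=1}^Dk!\,\|T_k\|_{\rm F}^2\le\|F-1\|^2$. With $s=c/\sqrt r$ and $M_k=\mathbb EX^{\otimes k}-\mathbb EG^{\otimes k}$, independence gives
$$F=(1+\Delta)^r,\qquad\Delta(t)=e^{-s^2|t|^2/2}\sum_{k\ge3}\frac{s^k}{k!}\langle M_k,t^{\otimes k}\rangle.$$
Hence $\|F-1\|\le e^{r\|\Delta\|}-1$, where
$$\|\Delta\|\le e^{s^2D\sqrt N/2}\sum_{k=3}^D\frac{(s^2D)^{k/2}}{k!}\|M_k\|_{\rm F}.\tag{7}$$

We next bound $M_k$. The entry $\mathbb EX_{A_1}\cdots X_{A_k}$ equals $\prod_i\mathbb Ev_i^{d_i}$, where $d_i\le k$ counts the sets containing $i$. Its absolute value is at most $(C_0k^K)^{pk}$, and it vanishes if some $d_i=1$. A nonzero entry therefore involves at most $\lfloor pk/2\rfloor$ indices, so there are at most $(pk)^{pk}n^{\lfloor pk/2\rfloor}$ such entries. By Wick's formula, $\mathbb EG^{\otimes k}$ vanishes for odd $k$ and has norm at most $k^{k/2}N^{k/4}$ for even $k$. Thus
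$$\|M_k\|_{\rm F}^2\le(Ck^{\gamma/2})^k\,n^{\lfloor pk/2\rfloor}.$$
If $p$ is odd and $\mathbb Ev_1^3=0$, then $M_3=0$, since $\sum_id_i=3p$ forces some $d_i\in\{1,3\}$. So $\|M_3\|_{\rm F}^2\lesssim r_*$ in all cases.

Put $\eta=r_{\rm comp}/r\to0$, so that $s^2n^{p/2}\le\sqrt{\eta/r}$. The term $k=3$ of the sum in (7) is $\lesssim D^{3/2}\sqrt\eta/r$. Since $k!\ge k^{k/2}$, each term with $k\ge4$ is at most $\theta_k^{k/2}$, where
$$\theta_k=CDk^{\gamma/2-1}\sqrt{\eta/r}\le CD^{\gamma/2}\sqrt\eta\le C\kappa^{\gamma/2}\le\tfrac14$$
for small $\kappa$. These terms sum to at most $\sum_{k\ge4}\theta_k^2\,2^{4-k}\lesssim D^2\eta/r$. Therefore
$$r\|\Delta\|\lesssim e^{D\sqrt\eta}\big(D^{3/2}\sqrt\eta+D^2\eta\big).$$
This tends to zero, because $D\le\kappa\eta^{-1/\gamma}$ and $\gamma\ge12$. ∎

### 5.3 Brute-force search: Proof of Theorem 2.4(2)

Given an observation $y$, reject the Gaussian hypothesis when
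$$\max_{\varepsilon\in\{\pm1\}^n}\frac{\langle X(\varepsilon),y\rangle}{\sqrt N}>2\sqrt n.$$
For $y=G$, a union bound shows that this has probability at most $2^ne^{-2n}$.

For $y=Y_c$, take $\varepsilon$ to be the sign vector of $v^{(1)}$. Then $\langle X(\varepsilon),X^{(1)}\rangle=\sum_A\prod_{i\in A}|v_i^{(1)}|$, which has mean $N(\mathbb E|v_1|)^p$. Its variance is $\lesssim N^2/n$, since only intersecting pairs of sets contribute. So the first summand contributes $(1+o(1))(\mathbb E|v_1|)^p\,c\sqrt{N/r}=\omega(\sqrt n)$ to $\langle X(\varepsilon),Y_c\rangle/\sqrt N$, with probability tending to one.

Given $v^{(1)}$, the remaining contribution is centered with variance at most one. By Chebyshev's inequality, the test rejects with probability tending to one. ∎

## References

- [BBH21] M. Brennan, G. Bresler, B. Huang. De Finetti-style results for Wishart matrices: combinatorial structure and phase transitions. Preprint, 2021.
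- [BC16] V. Bally, L. Caramellino. Asymptotic development for the CLT in total variation distance. *Bernoulli* 22, 2016.
- [BCG14] S. Bobkov, G. Chistyakov, F. Götze. Fisher information and the central limit theorem. *Probab. Theory Related Fields* 159, 2014.
- [BDER16] S. Bubeck, J. Ding, R. Eldan, M. Rácz. Testing for high-dimensional geometry in random graphs. *Random Structures Algorithms* 49, 2016.
- [BLM13] S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
- [DK26] D. De, D. Kunisky. Statistical-to-computational gaps in central limit theorems for high-dimensional tensors. arXiv:2611.15803, 2026.
- [Jan97] S. Janson. *Gaussian Hilbert Spaces*. Cambridge University Press, 1997.
- [JL15] T. Jiang, D. Li. Approximation of rectangular beta-Laguerre ensembles and large deviations. *J. Theoret. Probab.* 28, 2015.
- [KM15] V. Koltchinskii, S. Mendelson. Bounding the smallest singular value of a random matrix without concentration. *Int. Math. Res. Not.*, 2015.
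- [KMW24] D. Kunisky, C. Moore, A. Wein. Tensor cumulants for statistical inference on invariant distributions. arXiv:2404.18735, 2024.
- [LNP15] M. Ledoux, I. Nourdin, G. Peccati. Stein's method, logarithmic Sobolev and transport inequalities. *Geom. Funct. Anal.* 25, 2015.
- [Mik20] D. Mikulincer. A CLT in Stein's distance for generalized Wishart matrices and higher order tensors. arXiv:2002.10846, 2020.
- [NPS14] I. Nourdin, G. Peccati, Y. Swan. Entropy and the fourth moment phenomenon. *J. Funct. Anal.* 266, 2014.
- [Oli16] R. I. Oliveira. The lower tail of random quadratic forms with applications to ordinary least squares. *Probab. Theory Related Fields* 166, 2016.
- [Zhi22] M. Zhilova. New Edgeworth-type expansions with finite sample guarantees. *Ann. Statist.* 50, 2022.
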